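\documentclass[11pt, leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\def\qed{\hfill $\square$}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\inj}{\operatorname{inj}}

\begin{document}

\title{\bf \Large A Sharp Local Curvature Bound in Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a complete Ricci flow, possibly of unbounded curvature, starts with $|\Rm|\le 1$ on a unit ball of volume $v_0$. We show that $|\Rm|\le 2$ on the ball of half the radius up to time $c_nv_0$. This dependence on $v_0$ is optimal in every dimension. We also prove a version for collapsed balls with only a lower Ricci bound, and a strong uniqueness theorem that allows the injectivity radius to tend to zero.
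\end{abstract}

\noindent \textbf{1 Introduction}. Ricci flows in this note are smooth up to the initial time, and \emph{complete} means that every time slice is complete. We write $B_t$, $d_t$, $\Vol_t$, $\inj_t$ for the balls, distance, volume and injectivity radius of $g(t)$. P. Lu \cite{Lu} proved the following form of a theorem of Perelman \cite[Section 10.3]{Pe}.

\begin{theorem}[Lu] \label{thm Lu}
For $n\ge2$ and $v_0>0$ there is $\epsilon_0=\epsilon_0(n,v_0)>0$ as follows. Let $(M^n,g(t))$, $t\in[0,T]$, be a complete Ricci flow of bounded curvature such that
\begin{equation}\label{eq hyp}
|\Rm|(\cdot,0)\le r_0^{-2}\ \text{ on } B_0(x_0,r_0),\qquad \Vol_0B_0(x_0,r_0)\ge v_0r_0^n.
\end{equation}
Then $|\Rm|(\cdot,t)\le(\epsilon_0r_0)^{-2}$ on $B_t(x_0,\epsilon_0r_0)$ for $0\le t\le\min\{T,(\epsilon_0r_0)^2\}$.
\end{theorem}

Perelman asked whether the volume hypothesis is needed, and Lu showed by an example that it is. This leaves open how the estimate degenerates as $v_0\to0$.

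Perelman's pseudolocality theorem, on which Lu's proof rests, was extended by Chau, Tam and Yu \cite{CTY}, Tian and Wang \cite{TW} and Wang \cite{W2}. Very recently Huang and Peng \cite{HP1,HP2} removed the assumption of bounded curvature in all dimensions; Chen \cite{Ch} had obtained such results in dimensions two and three. These pseudolocality theorems work at a scale where the initial metric is almost Euclidean. Under (\ref{eq hyp}) that scale can be as small as a multiple of $v_0r_0$. They then give a curvature bound of order $(v_0r_0)^{-2}$ for a time of order $v_0^2r_0^2$.

We show that the curvature bound and the radius do not depend on the volume at all, and that the time is linear in it.

\begin{theorem} \label{thm main}
For $n\ge2$ and $\eta\in(0,1)$ there is $c=c(n,\eta)>0$ as follows. Let $(M^n,g(t))$, $t\in[0,T]$, be a complete Ricci flow, not necessarily of bounded curvature, which satisfies (\ref{eq hyp}) for some $r_0,v_0>0$. Then
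\[
|\Rm|(x,t)\le(1+\eta)\,r_0^{-2}
\]
whenever $0\le t\le\min\{T,\,c\,v_0r_0^2\}$ and $x\in B_t(x_0,(1-\eta)r_0)$.
\end{theorem}

The time $c\,v_0r_0^2$ is optimal up to the value of $c$. In particular, the best constant $\epsilon_0(n,v_0)$ in Theorem \ref{thm Lu} is comparable to $\sqrt{v_0}$ as $v_0\to0$.

The same time scale can be reached without a two-sided bound on the initial curvature. Call a ball $B(p,r)$ in a Riemannian $n$-manifold \emph{$\delta$-Euclidean} if the concentric closed balls of smaller radius are compact and
\[
\Ric\ge-\delta r^{-2}\ \text{ on } B(p,r),\qquad \Vol B(p,r)\ge(1-\delta)\omega_nr^n,
\]
where $\omega_nr^n$ is the Euclidean volume. We impose this condition only on a covering of the initial ball.

\begin{theorem} \label{thm Ricci}
For $n\ge2$ and $\alpha>0$ there are $\delta,c>0$, depending only on $n$ and $\alpha$, as follows. Let $(M^n,g(t))$, $t\in[0,T]$, be a complete Ricci flow, not necessarily of bounded curvature, with $\Vol_0B_0(x_0,r_0)\ge v_0r_0^n$. Suppose that in some normal Riemannian covering of $(B_0(x_0,r_0),g(0))$ the ball of radius $r_0$ about a lift of $x_0$ is $\delta$-Euclidean. Then
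\[
|\Rm|(x,t)\le\frac{\alpha}{t}
\]
whenever $0<t\le\min\{T,\,c\,v_0r_0^2\}$ and $x\in B_0(x_0,r_0/2)$.
\end{theorem}

Here too the dependence on $v_0$ is optimal. The trivial covering gives the curvature estimate of Tian and Wang. Coverings have been combined with pseudolocality before, in \cite{HKRX,HW,HRW}, either under global hypotheses or for a specially constructed flow. Theorem \ref{thm Ricci} concerns every complete flow and assumes nothing outside one ball.

The main step, Proposition \ref{prop speed} below, says that high curvature enters a region of injectivity radius $\iota$ with speed at most $C/\iota$. The cigar soliton moves at such a speed, a fact familiar as a source of counterexamples (see \cite{To1}). The proposition also gives a uniqueness theorem.

\begin{corollary} \label{cor unique}
Let $(M^n,g_0)$ be complete with bounded curvature, and suppose that for some $x_0\in M$
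\begin{equation}\label{eq div}
\int_1^\infty\min\Big\{1,\inf_{B(x_0,r)}\inj\Big\}\,dr=\infty .
\end{equation}
Then every complete Ricci flow starting from $g_0$ agrees with the complete flow of bounded curvature starting from $g_0$, as long as both exist.
\end{corollary}

Strong uniqueness is known on surfaces \cite{Ch,To2}, in dimension three for bounded nonnegative curvature \cite{Ch}, and in all dimensions when the Ricci curvature is bounded below and the injectivity radius is uniformly positive \cite{HP1}. Condition (\ref{eq div}) allows the injectivity radius to decay like $1/r$.

Section 2 contains the proofs of Theorem \ref{thm main} and Corollary \ref{cor unique}. Theorem \ref{thm Ricci} is proved in Section 3, using two lemmas whose proofs are postponed to Section 4. The examples in Section 5 show that the estimates are sharp. The preprint \cite{HP2} is needed only to allow flows of unbounded curvature.

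\vskip .2cm
\noindent \textbf{2 Proof of Theorem \ref{thm main}}. Put $\Box=\partial_t-\Delta_{g(t)}$. We will use the following known facts.

\smallskip
\noindent (A) \cite[Theorem 4.3]{CGT} If $B(p,r)$ has compact closure, $|\Rm|\le r^{-2}$ on it, and $\Vol B(p,r)\ge vr^n$, then $\inj(p)\ge c_nvr$.

\noindent (B) If $\Ric\ge-n$ on a ball $B(p,1)$ of volume at least $v$ in a complete manifold, then $v\le C_n$, and $\Vol B(y,a)\ge c(n,a)v$ whenever $d(p,y)\le1-2a$. This follows from the Bishop--Gromov inequality along a chain of balls from $p$ to $y$.

\noindent (C) \cite[Lemma 8.3 and its proof]{Pe} If $\Ric\le(n-1)K$ on $B_t(p,r)$, where $K\ge0$, then outside this ball $\Box d_t(p,\cdot)\ge-(n-1)(Kr+r^{-1})$ in the sense of smooth upper barriers. If $\Ric\le(n-1)K$ along a unit speed minimal geodesic $\gamma$, then $\int_\gamma\Ric(\gamma',\gamma')\le2(n-1)(Kr+r^{-1})$ for every $r>0$. For incomplete flows this holds within relatively compact balls about $p$.

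\noindent (D) \cite[Corollary 3.3]{ST1} There is $\beta=\beta(n)\ge4n$ such that, if $B_0(p,r)$ has compact closure and $|\Rm|\le1/t$ on $B_0(p,r)\times(0,S]$, then $B_t(p,r-\beta\sqrt t)\subset B_0(p,r)$ for $t\le S$. Completeness is not required.

\smallskip
For an open set $U$, let $\nu(U,g,\tau)$ be the infimum of
\[
\mathcal W(g,w,s)=\int\big(s(4|\nabla w|^2+Rw^2)-w^2\log w^2\big)\,d\mu-n-\frac n2\log(4\pi s)
\]
over $s\in(0,\tau]$ and nonnegative $w\in C_c^\infty(U)$ with $\int w^2d\mu=1$. The next result is due to Wang \cite[Theorem 1.2]{W2} for bounded curvature and to Huang and Peng \cite[Theorem 1.1]{HP2} in general.

\begin{theorem}[Wang, Huang--Peng] \label{thm HP}
For $n\ge2$ and $0<\alpha<(100n)^{-1}$ there is $\varepsilon>0$ as follows. If $(M^n,g(t))$, $t\in[0,T]$, is a complete Ricci flow and $\nu(B_0(p,\varepsilon^{-1}\sqrt T),g(0),T)\ge-\varepsilon^2$, then $|\Rm|(p,t)\le\alpha/t$ and $\inj_t(p)\ge\alpha^{-1}\sqrt t$ for $0<t\le T$.
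\end{theorem}

The almost Euclidean isoperimetric inequality of Cavalletti and Mondino \cite{CM} and \cite[Lemma 3.5]{W1} give (E) below. Together with Theorem \ref{thm HP} this gives (F); compare \cite[Proposition 3.1]{TW} and \cite[Corollary 5.3]{HP2}.

\smallskip
\noindent (E) For $\varepsilon>0$ there is $\delta=\delta(n,\varepsilon)>0$ such that, if $B(p,r)$ is $\delta$-Euclidean, then $\nu(B(p,\varepsilon^{-1}\sqrt\tau),g,\tau)\ge-\varepsilon^2$ for $0<\tau\le\delta r^2$.

\noindent (F) For $\alpha>0$ there is $\delta_0=\delta_0(n,\alpha)>0$ such that, if the flow is complete and $B_0(p,r)$ is $\delta_0$-Euclidean, then $|\Rm|(p,t)\le\alpha/t$ for $0<t\le\min\{T,\delta_0r^2\}$.

\smallskip
Consequently Lu's estimate at the center of the ball does not require bounded curvature:

\smallskip
\noindent (G) There is $\epsilon_0(n,v_0)\in(0,1]$ such that every complete flow satisfying (\ref{eq hyp}) has $|\Rm|(x_0,t)\le(\epsilon_0r_0)^{-2}$ for $t\le\min\{T,(\epsilon_0r_0)^2\}$.

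\smallskip
\noindent Indeed, let $r_0=1$. By (A) and (B), all balls of some radius $r(n,v_0)$ centered in $B_0(x_0,1/2)$ are $\delta_0(n,1)$-Euclidean. By (F) and (D) we get $|\Rm|\le1/t$ on $B_t(x_0,1/4)$ for a time depending only on $n$ and $v_0$. By Chen's estimate \cite[Corollary 3.2]{Ch}, this bound and the initial curvature bound imply $|\Rm|(x_0,t)\le C_n$ for the same time.

We first deduce Theorem \ref{thm main} and Corollary \ref{cor unique} from the following proposition, and then prove it.

\begin{proposition} \label{prop speed}
For $n\ge2$ and $\eta\in(0,1)$ there is $c=c(n,\eta)>0$ as follows. Let $(M^n,g(t))$, $t\in[0,T]$, be a complete Ricci flow. Let $r_0>0$ and $L>\eta r_0$, and suppose that $|\Rm|(\cdot,0)\le r_0^{-2}$ on $B_0(x_0,L)$. Put
\[
\iota(r)=\min\Big\{r_0,\inf_{B_0(x_0,r)}\inj_0\Big\}.
\]
Then $|\Rm|(x_0,t)\le(1+\eta)r_0^{-2}$ for
\[
0\le t\le T_1:=\min\Big\{T,\ cr_0^2,\ c\int_{\eta r_0}^L\iota(r)\,dr\Big\}.
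\]
\end{proposition}

\noindent \textbf{Proof of Theorem \ref{thm main}}. Rescale so that $r_0=1$. By (A) and (B), $\inj_0\ge c'v_0$ on $B_0(x_0,1-\eta/4)$, where $c'=c'(n,\eta)$ and $c'v_0\le1$. Apply Proposition \ref{prop speed} at each point of $B_0(x_0,1-\eta/2)$, with $L=\eta/4$ and with $\eta/8$ in place of $\eta$. The integral is at least $c'v_0\eta/8$. Hence
\[
|\Rm|\le1+\eta\quad\text{on } B_0(x_0,1-\eta/2)\times[0,\min\{T,cv_0\}].
\]
On this set lengths change by a factor of at most $e^{2nt}$. Since $v_0\le C_n$, we may decrease $c$ so that $e^{2ncv_0}(1-\eta)\le1-\eta/2$. Then a curve from $x_0$ of $g(t)$-length less than $1-\eta$ cannot leave $B_0(x_0,1-\eta/2)$, and the theorem follows. \qed

\vskip .1cm
\noindent \textbf{Proof of Corollary \ref{cor unique}}. Condition (\ref{eq div}) is unchanged if we move $x_0$ or replace the $1$ in the minimum by another positive number. So we can apply Proposition \ref{prop speed} at every point, with $L$ large. Thus any complete flow $g(t)$ from $g_0$ has bounded curvature for a short time. During that time it equals the bounded curvature solution $\hat g(t)$, by the uniqueness theorem of Chen and Zhu \cite{CZ}.

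Each $\hat g(t)$ has bounded curvature and is uniformly equivalent to $g_0$. Comparing volumes of balls and using (A), we find $\inj_{\hat g(t)}(x)\ge c\min\{1,\inj_{g_0}(x)\}$ with $c>0$ independent of $x$. So $\hat g(t)$ also satisfies (\ref{eq div}), and the argument can be restarted at any time up to which the two flows agree. \qed

\vskip .1cm
\noindent \textbf{Proof of Proposition \ref{prop speed}}. We compare $|\Rm|$ with a barrier on a shrinking ball. The estimate (G), used at the scale of the injectivity radius, will control the curvature on the boundary of the ball. The boundary will move so fast that the metric inside has no time to degenerate, and for this reason (G) remains applicable.

Rescale so that $r_0=1$. By G\"unther's comparison theorem there is $\kappa=\kappa(n)>0$ such that
\begin{equation}\label{eq kappa}
\Vol B(x,\rho/2)\ge2^{n/2}\kappa\rho^n
\end{equation}
whenever $\rho\le\min\{1,\inj(x)\}$ and $|\Rm|\le1$ on $B(x,\rho)$. With $\epsilon_0$ from (G), set
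\[
A=\epsilon_0(n,\kappa)^{-2}\ge1,\qquad \Lambda=20nA^2,\qquad \theta=\frac{\eta^4}{128A},\qquad c=\frac{\theta}{4\Lambda}.
\]
Since $\iota$ is positive and nonincreasing, there is a smooth positive nonincreasing function $\varrho$ on $[\eta/2,L/2]$ with
\[
\varrho(r)\le\theta\,\iota(2r),\qquad \int_{\eta/2}^{L/2}\varrho\ge\frac\theta4\int_\eta^L\iota .
\]
For $t\in[0,T_1]$ define $\ell(t)\in[\eta/2,L/2]$ by $\int_{\ell(t)}^{L/2}\varrho=\Lambda t$, and put $\rho(t)=\varrho(\ell(t))$. Then
\begin{equation}\label{eq ell}
\ell'=-\Lambda/\rho,\qquad \rho'\ge0,\qquad \rho\le\theta .
\end{equation}
Define
\begin{gather*}
D(x,t)=\sqrt{d_t(x_0,x)^2+\rho(t)^2},\qquad \sigma(x,t)=\ell(t)-D(x,t),\\
\Omega=\{(x,t)\in M\times[0,T_1]:\ \sigma(x,t)\ge\rho(t)\}.
\end{gather*}
We have $\sigma(x_0,t)\ge\eta/4>\rho(t)$, so each time slice $\Omega_t$ is a closed $g(t)$-ball of positive radius about $x_0$. Any closed $g(t)$-ball is compact, and on it $g(s)\to g(t)$ uniformly as $s\to t$. It follows that $d_t(x_0,x)$ is continuous in $(x,t)$ and that $\Omega$ is compact.

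We will prove that
\begin{equation}\label{eq barrier}
|\Rm|<W:=1+65t+\frac{A\rho}{\sigma^3}\qquad\text{on }\Omega .
\end{equation}
This suffices, because $W(x_0,t)\le1+65c+A\theta(4/\eta)^3\le1+\eta$.

Inequality (\ref{eq barrier}) holds at $t=0$. Suppose that it first fails at a point $(x_*,t_*)$, where $t_*>0$, and let $\Omega^*=\Omega\cap\{t\le t_*\}$. By continuity $|\Rm|\le W$ at the points of $\Omega_{t_*}$ with $\sigma>\rho$, and these are dense in $\Omega_{t_*}$. Therefore
\begin{equation}\label{eq apriori}
|\Rm|\le W\le2+A\rho\sigma^{-3}\le2A\rho^{-2}\qquad\text{on }\Omega^*,
\end{equation}
and $|\Rm|=W$ at $(x_*,t_*)$.

\vskip .1cm
\textbf{Claim 1}. If $(x,t)\in\Omega^*$ and $0\le s\le t$, then $(x,s)\in\Omega^*$ and
\begin{equation}\label{eq past}
\sigma(x,s)\ge\sigma(x,t)+\tfrac12\big(\ell(s)-\ell(t)\big).
\end{equation}

\textbf{Proof of Claim 1}. Since $\rho$ is nondecreasing, (\ref{eq past}) implies $(x,s)\in\Omega^*$. Let $s_0$ be the least number such that (\ref{eq past}) holds for all $s\in[s_0,t]$, and suppose that $s_0>0$. A minimal $g(s_0)$-geodesic $\gamma$ from $x_0$ to $x$ lies in $\Omega_{s_0}$. By (\ref{eq apriori}) and (C), $\int_\gamma\Ric(\gamma',\gamma')\le6nA/\rho(s_0)$. Using $\gamma$ to estimate the distance at earlier times, and using $\rho'\ge0$, we get
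\[
D(x,s_0-h)\le D(x,s_0)+\frac{6nA}{\rho(s_0)}\,h+o(h)\qquad\text{as } h\to0^+.
\]
On the other hand $\ell(s_0-h)=\ell(s_0)+\Lambda h/\rho(s_0)+o(h)$, and $\Lambda/2>6nA$. So (\ref{eq past}) holds slightly before $s_0$, a contradiction. \qed

\vskip .1cm
\textbf{Claim 2}. At every $(x,t)\in\Omega^*$ we have $\frac12g(0)\le g(t)\le2g(0)$.

\textbf{Proof of Claim 2}. Substitute $z=\ell(s)-\ell(t)$, so that $|dz|=\Lambda\,ds/\rho(s)$. By (\ref{eq ell}), (\ref{eq apriori}) and Claim 1,
\[
\int_0^t|\Rm|(x,s)\,ds\le2t+\frac{A\rho(t)^2}{\Lambda}\int_0^\infty\frac{dz}{(\rho(t)+z/2)^3}=2t+\frac A\Lambda .
\]
The claim now follows from $\partial_tg=-2\Ric$, since $2n(2c+A/\Lambda)<\log2$. \qed

\vskip .1cm
\textbf{Claim 3}. At every $(x,t)\in\Omega^*$ we have $|\Rm|(x,t)\le A\rho(t)^{-2}$.

\textbf{Proof of Claim 3}. Write $\rho=\rho(t)$ and $s=\max\{0,t-\rho^2/A\}$. By (G), applied to the flow starting at time $s$, it is enough to show that
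\begin{equation}\label{eq restart}
|\Rm|(\cdot,s)\le\rho^{-2}\ \text{ on } B_s(x,\rho),\qquad \Vol_sB_s(x,\rho)\ge\kappa\rho^n .
\end{equation}
Claim 2 along a minimal $g(t)$-geodesic gives $d_0(x_0,x)<2\ell(t)$. Hence $\inj_0(x)\ge\iota(2\ell(t))\ge\rho$. Claim 1 gives $d_0(x_0,x)<L/2$, so $B_0(x,\rho)\subset B_0(x_0,L)$. Thus (\ref{eq kappa}) holds at $x$ for $g(0)$. This proves (\ref{eq restart}) if $s=0$.

If $s>0$, then $\ell(s)-\ell(t)\ge\Lambda\rho/A$ by (\ref{eq ell}). Since $\sigma(\cdot,s)$ is $1$-Lipschitz for $g(s)$, (\ref{eq past}) gives
\[
\sigma(\cdot,s)\ge\frac{\Lambda\rho}{2A}\ge10A\rho\qquad\text{on } B_s(x,\rho).
\]
So this ball lies in $\Omega_s$, and on it $|\Rm|(\cdot,s)\le2+10^{-3}\rho^{-2}\le\rho^{-2}$ by (\ref{eq apriori}). By Claim 2 the ball contains $B_0(x,\rho/2)$, and its $g(s)$-volume is at least $2^{-n/2}\Vol_0B_0(x,\rho/2)\ge\kappa\rho^n$. \qed

\vskip .1cm
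Where $\sigma=\rho$ we have $W>A\rho^{-2}$. So Claim 3 shows that $\sigma>\rho$ at $(x_*,t_*)$. Hence $|\Rm|-W$ attains its maximum over a backward space-time neighborhood of $(x_*,t_*)$ at that point. The remaining computations take place there.

Suppose first that $d=d_{t_*}(x_0,x_*)>0$. By (\ref{eq apriori}) and (C) with $r=\min\{d,\rho\}$, we have $\Box d\ge-3nA/\rho-(n-1)/d$. As $W$ is increasing in $d$, we may replace $d$ by a smooth upper barrier in the usual way. Then
\[
\Box D=\frac dD\,\Box d+\frac{\rho\rho'}{D}-\frac{\rho^2}{D^3}|\nabla d|^2\ge-\frac{3nA}\rho-\frac nD\ge-\frac{4nA}{\rho}.
\]
If $x_*=x_0$, then $D$ is smooth near $(x_*,t_*)$ and $\Box D=\rho'-n/\rho$, so the same bound holds. In both cases $-\Box\sigma\ge\Lambda/(2\rho)$ and $|\nabla\sigma|\le1$. Since $\rho\le\sigma$, the function $b=A\rho\sigma^{-3}$ satisfies
\[
\Box b=\frac{A\rho'}{\sigma^3}-\frac{3A\rho}{\sigma^4}\,\Box\sigma-\frac{12A\rho}{\sigma^5}|\nabla\sigma|^2
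\ge\frac{A}{\sigma^4}\Big(\frac{3\Lambda}2-12\Big)\ge\frac{16A^2}{\sigma^4}\ge16b^2 .
\]
The standard inequality $\Box|\Rm|^2\le-2|\nabla\Rm|^2+16|\Rm|^3$ gives $\Box|\Rm|\le8|\Rm|^2$ where $\Rm\ne0$. Therefore
\[
65+16b^2\le\Box W\le\Box|\Rm|\le8(2+b)^2\le64+16b^2 .
\]
This contradiction proves (\ref{eq barrier}) and the proposition. \qed

\vskip .2cm
\noindent \textbf{3 Proof of Theorem \ref{thm Ricci}}. We double the time interval repeatedly. At each step Proposition \ref{prop speed} extends the estimate with a worse constant, and Lemma \ref{lem local} below, applied on the covering, restores the constant. This scheme of extension and improvement follows Hochard \cite{Ho} and Simon and Topping \cite{ST2}. We need one more known fact, from \cite{Co} and \cite[Appendix 1]{CC}.

\smallskip
\noindent (H) For $\varepsilon>0$ there is $\delta=\delta(n,\varepsilon)>0$ as follows. If $B(p,1)$ is $\delta$-Euclidean, $y\in B(p,7/8)$ and $r\le1/16$, then $B(y,r)$ is $\varepsilon$-Euclidean, and its pointed Gromov--Hausdorff distance from the Euclidean $r$-ball is at most $\varepsilon r$.

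\smallskip
Rescale so that $r_0=1$. Let $\pi$ be the covering map and $\tilde x_0$ the given lift of $x_0$. We lift the flow by $\pi$ and mark balls in the covering by a tilde. For $x\in B_0(x_0,3/4)$, let $\tilde x$ be a lift in $\tilde B_0(\tilde x_0,3/4)$, and let $N(\tilde x,r)$ be the number of lifts of $x$ in $\tilde B_0(\tilde x,r)$.

Let $c_0=c(n,1/2)$ be the constant of Proposition \ref{prop speed}. We may assume that $\alpha\le\min\{1/4,c_0\}$. With $\delta_0$ from (F) and $\delta_2$ from Lemma \ref{lem local}, put
\[
\varepsilon=\min\{\delta_0,\ \delta_2,\ (2+\beta)^{-2}\}.
\]
Choose $\delta$ so small that (H) holds for this $\varepsilon$ and that Lemma \ref{lem count} applies. That lemma provides a number $\rho=c_1(n)v_0\le10^{-3}$ with
\begin{equation}\label{eq count}
N(\tilde x,r)\le\max\{1,r/\rho\}\qquad\text{for } \tilde x\in\tilde B_0(\tilde x_0,3/4),\ \ 0<r\le10^{-3}.
\end{equation}
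In particular $N(\tilde x,\rho)=1$. So $\pi$ is injective on $\tilde B_0(\tilde x,\rho/2)$, and $B_0(x,\rho/2)$ is $\varepsilon$-Euclidean. By (F),
\begin{equation}\label{eq start}
|\Rm|\le\alpha/t\quad\text{on } B_0(x_0,3/4)\times(0,\min\{T,s_0\}],\qquad s_0:=\varepsilon\rho^2/4 .
\end{equation}

\textbf{Claim 4}. There is $C_*=C_*(n,\alpha)$ as follows. Suppose that $s_0\le s<T$, that $1/2+C_*s/\rho\le r\le3/4$, and that $|\Rm|\le\alpha/t$ on $B_0(x_0,r)\times(0,s]$. Then $|\Rm|\le\alpha/t$ on $B_0(x_0,r-C_*s/\rho)\times(0,\min\{T,2s\}]$.

\textbf{Proof of Claim 4}. Put $\lambda=\sqrt{2s/\varepsilon}$. Then $\lambda>(2+\beta)\sqrt s$. From $s\ge s_0$ we get $\lambda\ge\rho/2$ and
\begin{equation}\label{eq sqrt}
\sqrt s\le2\varepsilon^{-1/2}s/\rho .
\end{equation}
As $s/\rho\le1/(4C_*)$, we have $\lambda\le10^{-3}$ if $C_*$ is large.

First we bound the injectivity radius at time $s$. Let $x\in B_0(x_0,r-\lambda)$. Lemma \ref{lem local} applies to the lifted flow on $\tilde B_0(\tilde x,\lambda)$ and gives
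\[
\Vol_s\tilde B_s(\tilde x,\sqrt s)\ge\tfrac12\omega_ns^{n/2}.
\]
If a deck transformation $\gamma$ maps some point of this ball into the ball, then by (D)
\[
\gamma\tilde x\in\tilde B_s(\tilde x,2\sqrt s)\subset\tilde B_0(\tilde x,\lambda).
\]
By (\ref{eq count}), each fiber of $\pi$ therefore meets $\tilde B_s(\tilde x,\sqrt s)$ in at most $2\lambda/\rho$ points. So $\Vol_sB_s(x,\sqrt s)\ge\omega_ns^{n/2}\rho/(4\lambda)$. By (D) the ball $B_s(x,\sqrt s)$ lies in $B_0(x_0,r)$, where $|\Rm|(\cdot,s)\le1/s$. Now (A) gives
\[
\inj_s\ge c_2\rho\qquad\text{on } B_0(x_0,r-\lambda),
\]
with $c_2=c_2(n,\alpha)>0$. We take $c_2\le\sqrt\varepsilon/2$, so that $c_2\rho\le\sqrt s$.

Next we extend the curvature bound. Put $r_1=\sqrt{s/\alpha}$ and $L=r_1+s/(c_0c_2\rho)$. If $x\in B_0(x_0,r-2\lambda-L)$, then $B_s(x,L)\subset B_0(x_0,r-\lambda)$ by (D). Apply Proposition \ref{prop speed} at $x$ to the flow starting at time $s$, with scale $r_1$ and $\eta=1/2$. Both $c_0r_1^2$ and $c_0\int_{r_1/2}^L\iota$ are at least $s$. Hence
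\[
|\Rm|(x,t)\le2\alpha/s\le1/t\qquad\text{for } s\le t\le\min\{T,2s\}.
\]

Finally let $x\in B_0(x_0,r-3\lambda-L)$. We now know that $|\Rm|\le1/t$ on $\tilde B_0(\tilde x,\lambda)$ up to time $\min\{T,2s\}\le\varepsilon\lambda^2$. Lemma \ref{lem local} gives $|\Rm|(x,t)\le\alpha/t$ up to the same time. By (\ref{eq sqrt}), $3\lambda+L\le C_*s/\rho$ if $C_*(n,\alpha)$ is large. The claim follows. \qed

\vskip .1cm
Start from (\ref{eq start}) and apply Claim 4 with $s=s_0,2s_0,4s_0,\dots$, for as long as $s<T$ and $s\le\rho/(8C_*)$. These values of $s$ add up to at most $\rho/(4C_*)$, so the total loss of radius is at most $1/4$. We conclude that $|\Rm|\le\alpha/t$ on $B_0(x_0,1/2)$ up to time $\min\{T,c_1v_0/(8C_*)\}$. This proves Theorem \ref{thm Ricci}, given the two lemmas. \qed

\vskip .2cm
\noindent \textbf{4 Proof of two technical lemmas}. The first lemma concerns only the initial metric, so we omit the time subscript. It uses the absence of small groups of deck transformations, a principle known from the study of covering geometry (compare \cite{PR}). We include the argument.

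\begin{lemma} \label{lem count}
There are $\delta_1(n),c_1(n)>0$ such that, under the hypotheses of Theorem \ref{thm Ricci} with $r_0=1$ and $\delta\le\delta_1$, the number $\rho=c_1v_0$ is at most $10^{-3}$ and satisfies (\ref{eq count}).
\end{lemma}

\noindent {\sl Proof.} Put $a=10^{-3}$. Fix $\tilde x\in\tilde B(\tilde x_0,3/4)$ and let $x=\pi(\tilde x)$.

{\em Step 1 (No small orbits).} We show that if $\gamma\ne1$ is a deck transformation, then $d(\tilde x,\gamma^j\tilde x)\ge a$ for some $j\ge1$. Otherwise $\gamma$ generates a finite group $H$, because the closed $a$-ball about $\tilde x$ is compact. Put $e(y)=\max_{h\in H}d(y,hy)$, so that $e(\tilde x)<a$.

Let $y\in\tilde B(\tilde x_0,7/8)$ be any point with $e:=e(y)\le a$. The function $F(z)=\max_{h\in H}d(z,hy)$ is $H$-invariant. Since $F(y)=e$ and $F\ge d(\cdot,y)$, it attains its minimum at a point $y'$ with $d(y,y')\le e$. Fix $h\in H$. Then $hy'$ is also a minimum point. By (H), the ball $\tilde B(y,10e)$ is $10\varepsilon e$-close to a Euclidean ball, where $\varepsilon\to0$ as $\delta_1\to0$. Let $m$ be a point corresponding to the Euclidean midpoint of $y'$ and $hy'$. The parallelogram law gives, for every $z\in Hy$,
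\[
d(m,z)^2\le F(y')^2-\tfrac14d(y',hy')^2+C\varepsilon e^2,
\]
with $C$ universal. As $F(m)\ge F(y')$, we get $d(y',hy')^2\le4C\varepsilon e^2$. So $e(y')\le e(y)/2$ if $\delta_1$ is small.

Iterating $y\mapsto y'$ from $\tilde x$ gives a Cauchy sequence within distance $2a$ of $\tilde x$. Its limit is fixed by $H$. This is impossible, since deck transformations act freely.

{\em Step 2 (Counting at a fixed scale).} Each point of $B(x,3a)$ has a lift in $\tilde B(\tilde x,3a)$. As the covering is normal, it then has at least $N(\tilde x,3a)$ lifts in $\tilde B(\tilde x,6a)$. By (B) and Bishop's inequality,
\[
N(\tilde x,3a)\le\frac{\Vol\tilde B(\tilde x,6a)}{\Vol B(x,3a)}\le\frac{C_n}{v_0}.
\]

{\em Step 3 (Counting at smaller scales).} Let $r\le a$ and suppose that $N(\tilde x,r)\ge2$. Choose $\gamma\ne1$ with $d(\tilde x,\gamma\tilde x)<r$. The numbers $d(\tilde x,\gamma^j\tilde x)$, $j\ge0$, start at $0$, change in steps smaller than $r$, and reach $a$ by Step 1. So for each integer $i$ with $0\le i\le a/(3r)$ there is a lift of $x$ whose distance from $\tilde x$ lies in $[3ir,(3i+1)r)$. The $r$-balls about these lifts are disjoint and lie in $\tilde B(\tilde x,3a)$. Each of them contains $N(\tilde x,r)$ lifts of $x$. Hence
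\[
N(\tilde x,r)\le\frac{3r}{a}N(\tilde x,3a)\le\frac{3C_n}{a}\cdot\frac r{v_0}.
\]
Since $v_0$ is bounded above in terms of $n$, the lemma holds with $c_1(n)$ small. \qed

\vskip .1cm
The second lemma says that in (F) completeness can be replaced by an a priori bound $1/t$. Some such replacement is necessary, by Topping's example in \cite[Section 4]{Lu}. Cheng \cite{Cg} obtains similar estimates for a particular incomplete flow which he constructs, whereas we need them for a given one. The proof follows the local entropy method of Perelman and Wang \cite{Pe,W1,W2}. The differential Harnack inequality is not available here, and we use a cutoff function built from the heat equation in its place.

\begin{lemma} \label{lem local}
For $n\ge2$ and $\alpha>0$ there is $\delta_2=\delta_2(n,\alpha)>0$ as follows. Let $g(t)$, $t\in[0,S]$, be a Ricci flow on an $n$-manifold, not necessarily complete. Suppose that $B_0(p,r)$ is $\delta_2$-Euclidean, $S\le\delta_2r^2$, and $|\Rm|\le1/t$ on $B_0(p,r)\times(0,S]$. Then for $0<t\le S$
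\[
|\Rm|(p,t)\le\alpha/t,\qquad \Vol_tB_t(p,\sqrt t)\ge\tfrac12\omega_nt^{n/2}.
\]
\end{lemma}

\noindent {\sl Proof.} Suppose there is a sequence of counterexamples with $\delta_2\to0$. Rescale them so that the conclusion fails at $t=1$; then $r\to\infty$. We suppress the index, and $o(1)$ denotes a quantity tending to zero along the sequence. By (E) we can choose $L\to\infty$ so slowly that $10L<r$ and
\begin{equation}\label{eq initial}
\Ric(\cdot,0)\ge-L^{-2}\ \text{ on } B_0(p,10L),\qquad \nu(B_0(p,10L),g(0),2)\ge-o(1).
\end{equation}
Fix a smooth connected domain $U$ with $B_0(p,7L)\subset U\Subset B_0(p,8L)$.

{\em Step 1 (A cutoff function).} Let $\xi$ be a fixed smooth nonincreasing function, equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1/2,\infty)$. For $y\in B_0(p,8L)$ and $t\in[0,1]$ put
\[
\chi(\cdot,t)=\xi\Big(\frac{d_t(y,\cdot)+\beta\sqrt t}{L}\Big).
\]
By (D), $\chi$ is supported in a fixed compact subset of $B_0(y,L)$. For large $L$ we have $\chi(y,t)=1$. By (C), with $K=1/t$ and radius $\sqrt t$, we have $|\nabla\chi|^2\le CL^{-2}$ and $\Box\chi\le CL^{-2}$ in the barrier sense.

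Recall that $\Box R\ge\frac2nR^2$. As in \cite{Ch}, at a negative minimum of $\chi^2R$ with $t>0$ this gives $0\ge\frac2n\chi^2R^2+CL^{-2}R$. Together with (\ref{eq initial}) we get $R(y,t)\ge-CL^{-2}$. Hence, for large $L$ and all $t\in[0,1]$,
\begin{equation}\label{eq scalar}
R\ge-1\ \text{ on } U,\qquad \Vol_tU\le e\Vol_0U\le CL^n .
\end{equation}

Choose a smooth function $\psi_0$ with values in $[0,1]$, equal to $1$ on $B_0(p,2L)$ and to $0$ outside $B_0(p,4L)$, with $|\nabla\psi_0|\le1/L$. Solve $\Box\psi=0$ on $U\times[0,1]$ with initial value $\psi_0$ and zero boundary values. Then $0\le\psi\le1$. The maximum principle, applied to $\chi-\psi$ and to $\chi-(1-\psi)$, gives
\begin{align*}
\psi(y,t)&\ge1-CL^{-2}&&\text{if } d_0(p,y)<L,\\
\psi(y,t)&\le CL^{-2}&&\text{if } 5L\le d_0(p,y)<6L .
\end{align*}
Let $y\in B_0(p,6L)$. Since $\Box|\nabla\psi|^2=-2|\nabla^2\psi|^2$ and $\Box\psi^2=-2|\nabla\psi|^2$, we have
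\[
\Box\big(\chi^2|\nabla\psi|^2+C'L^{-2}\psi^2\big)\le0
\]
for a suitable $C'(n)$. So $|\nabla\psi|(y,t)\le C/L$.

Now compose $\psi$ with a fixed smooth function into $[0,1]$ that vanishes on $[0,1/3]$ and equals $1$ on $[2/3,1]$. Restrict the result to $B_0(p,6L)$ and extend it by zero. We obtain a smooth function $\phi$ which, for all $t\in[0,1]$, equals $1$ on $B_0(p,L)$, vanishes outside $B_0(p,5L)$, and satisfies $|\nabla\phi|^2+|\Box\phi|\le CL^{-2}$. Thus $h=\phi^4$ satisfies
\begin{equation}\label{eq h}
|\Box h|\le CL^{-2}\phi^2,\qquad |\nabla\sqrt h|^2\le CL^{-2}.
\end{equation}

{\em Step 2 (Entropy at time $1$).} Fix $\tau_0\in(0,1]$. From now on $C$ depends only on $n$ and $\tau_0$. We show that every nonnegative $w\in C_c^\infty(B_0(p,L))$ with $\int w^2d\mu_{g(1)}=1$ satisfies
\begin{equation}\label{eq entropy}
\mathcal W(g(1),w,\tau_0)\ge-o(1)-CL^{-2}\log^+\sup w^2,
\end{equation}
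where $o(1)$ does not depend on $w$.

Take $\zeta\in C_c^\infty(U)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_0(p,6L)$. For $j\ge1$ let $u$ solve $(-\partial_t-\Delta+R)u=0$ on $U\times[0,1]$, with zero boundary values and with $u(\cdot,1)$ equal to $w^2+\zeta/j$ divided by its integral. Then $u>0$ on the support of $h$, and $\int_Uu\le1$ at all times. By (\ref{eq scalar}), $u\le e\sup u(\cdot,1)$. Put $\tau=\tau_0+1-t$ and $u=(4\pi\tau)^{-n/2}e^{-f}$. From $-u\log u\le nu\log L+L^{-n}$ and (\ref{eq scalar}) we get
\begin{equation}\label{eq Z}
\int_U|f|u\le CZ,\qquad Z:=\log L+\log^+\sup u(\cdot,1).
\end{equation}

Let $P=\Delta f+R-\frac n{2\tau}$, and consider Perelman's quantity
\[
v=\big(\tau(2\Delta f-|\nabla f|^2+R)+f-n\big)u=\big(2\tau P-\tau(|\nabla f|^2+R)+f\big)u .
\]
By the pointwise identity \cite[Proposition 9.1]{Pe},
\[
(-\partial_t-\Delta+R)v=-2\tau\Big|\Ric+\nabla^2f-\frac g{2\tau}\Big|^2u\le-\frac{2\tau}nP^2u .
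\]
Put $E(t)=\int vh$ and $Y(t)=(\int P^2uh)^{1/2}$. By (\ref{eq h}),
\begin{equation}\label{eq dE}
E'\ge\frac{2\tau}nY^2-CL^{-2}\int|v|\phi^2 .
\end{equation}
To estimate the last integral, note that $\int|P|u\phi^2\le Y$ by the Cauchy--Schwarz inequality. Let $G=\int(|\nabla f|^2+R+1)u\phi^2$. Integrating by parts and using $R+1\ge0$, we find
\[
G=\int\Big(P+\frac n{2\tau}+1\Big)u\phi^2+2\int\phi\langle\nabla\phi,\nabla f\rangle u\le Y+C+\frac12G .
\]
So $G\le2Y+C$, and with (\ref{eq Z}) we get $\int|v|\phi^2\le C(Y+Z)$. In (\ref{eq dE}) the term linear in $Y$ is absorbed by the quadratic one. Hence $E'\ge-CL^{-2}Z$, and
\begin{equation}\label{eq E}
E(1)\ge E(0)-CL^{-2}Z .
\end{equation}

Let $m(t)=\int uh\in(0,1]$. Then $|m'|=|\int u\,\Box h|\le CL^{-2}$. Another integration by parts gives
\begin{equation}\label{eq EW}
E=m\,\mathcal W\big(g(t),\sqrt{uh/m},\tau\big)-m\log m-4\tau\int|\nabla\sqrt h|^2u+\int uh\log h .
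\end{equation}
Since $h\log h\ge h-1$, the last term is at least $m-1$. So (\ref{eq initial}) and (\ref{eq h}) give
\[
E(0)\ge-o(1)-CL^{-2}+m(1)-1 .
\]
Now let $j\to\infty$ with the flow fixed. At $t=1$ we have $h=1$ near the support of $w$, so $m(1)\to1$ and $\sqrt{uh}\to w$ uniformly and in $H^1$. By (\ref{eq EW}), $E(1)\to\mathcal W(g(1),w,\tau_0)$. As $L^{-2}\log L=o(1)$, inequality (\ref{eq entropy}) follows from (\ref{eq E}).

{\em Step 3 (Passing to a limit).} By (D), $B_1(p,L-\beta)\subset B_0(p,L)$, and there $|\Rm|(\cdot,1)\le1$. Let $V=\Vol_1B_1(p,1)$. Take a cutoff function supported in $B_1(p,1)$, equal to $1$ on $B_1(p,1/2)$ and with gradient at most $4$, and let $w$ be its $L^2$ normalization. By the Bishop--Gromov inequality, $\sup w^2\le C/V$ and $\int|\nabla w|^2\le C$. By Jensen's inequality, $-\int w^2\log w^2\le\log V$. So (\ref{eq entropy}) with $\tau_0=1$ gives
\[
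C+\log V\ge-o(1)-o(1)\log^+(C/V).
\]
Thus $V$ is bounded away from zero.

By (A), Shi's local derivative estimates and Cheeger--Gromov compactness, a subsequence of the metrics $g(1)$, based at $p$, converges smoothly to a complete manifold $(M_\infty,g_\infty)$ of bounded curvature. Applying (\ref{eq entropy}) to test functions transplanted from the limit, we obtain $\nu(M_\infty,g_\infty,1)\ge0$. By Wang's rigidity theorem \cite{W1,W2}, the limit is Euclidean space. (To see this directly, apply Theorem \ref{thm HP}, with every small $\alpha$, to the bounded curvature flow starting from $g_\infty$.) Hence $|\Rm|(p,1)\to0$ and $V\to\omega_n$ along the subsequence. This contradicts the choice of the sequence. \qed

\vskip .2cm
\noindent \textbf{5 Two examples}. The first example shows that the time in Theorems \ref{thm main} and \ref{thm Ricci} has the optimal order. For small $a>0$ consider Hamilton's cigar soliton on $\mathbb C$ and its scalar curvature,
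\[
g(t)=\frac{a^2|dz|^2}{e^{4t/a^2}+|z|^2},\qquad R=\frac4{a^2}\cdot\frac{e^{4t/a^2}}{e^{4t/a^2}+|z|^2}.
\]
Its product with $\mathbb R^{n-2}$ is a complete flow of bounded curvature. Writing $z=\sinh(s/a)e^{i\vartheta}$, we have $g(0)=ds^2+a^2\tanh^2(s/a)\,d\vartheta^2$.

Let $x_0$ be a point with $s=2$, and let $r_0=1$. As $a\to0$, the initial curvature on $B_0(x_0,1)$ tends to zero, and the volume $v_0$ of this ball is asymptotic to $2\pi\omega_{n-1}a$. For any fixed $\delta>0$ and small $a$, unwrapping $\vartheta$ gives a covering whose unit ball is $\delta$-Euclidean. So the hypotheses of both theorems hold. But $e^{4/a}\ge\sinh^2(2/a)$, and therefore
\[
R(x_0,a)\ge2a^{-2}.
\]
Both conclusions thus fail at the time $t=a\le C_nv_0$. The conclusion of Theorem \ref{thm Lu} also fails for small $a$ if $\epsilon_0^2\ge a$. Conversely, Theorem \ref{thm main} with $\eta=1/2$ gives Theorem \ref{thm Lu} with $\epsilon_0=c_n\sqrt{v_0}$. So for small $v_0$ the best constant in Theorem \ref{thm Lu} satisfies
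\[
c_n\sqrt{v_0}\le\epsilon_0(n,v_0)\le C_n\sqrt{v_0}.
\]

The second example is a variant of Lu's thin sphere \cite[Section 4]{Lu}. It shows that the integral in Proposition \ref{prop speed} is the right quantity when the injectivity radius varies. Let $f:[0,\infty)\to(0,1]$ be smooth, nonincreasing and constant near $0$, with $|f'|\le f$ and $|f''|\le f/2$. For $L\ge1$, the metric $dr^2+f(|r|)^2d\vartheta^2$ on $[-L-1,L+1]\times S^1$ has $|\Rm|\le1$. Extend it smoothly to a sphere by adding two discs of area at most $f(L)$, and choose $x_0$ with $r=0$.

A unit ball centered at a point with $|r|\le L$ has area at least $cf(|r|)$. So (A) gives $\iota(r)\ge cf(r)$ for $r\le L$, and the area of the sphere is at most
\[
4\pi\int_0^{L+1}f+2f(L)\le C\int_{1/2}^Lf\le C'\int_{1/2}^L\iota .
\]
By \cite{Ha,Cw} the flow shrinks to a round point at a time equal to the area divided by $8\pi$. Thus the curvature at $x_0$ becomes infinite no later than $C'\int_{1/2}^L\iota$. Products with $\mathbb R^{n-2}$ give the same conclusion in every dimension.

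We end with two questions that are not settled here. Our constants are not optimal. The cigar advances into a cylinder of injectivity radius $\iota$ with speed $2\pi/\iota$, and we do not know whether a complete flow can be asymptotically faster. We also do not know whether Corollary \ref{cor unique} holds without (\ref{eq div}) when $n\ge3$.

\end{document}
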